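\documentclass{amsart}
\usepackage{amsmath,amssymb,array}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal}
\newcommand{\f}{\mathfrak}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Wa}{W^{\mathrm a}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}

\title[Transfer matrices for affine root systems]{Transfer matrices and local charges\\ for all affine root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Commuting transfer matrices are constructed for every regular unitary solution of Cherednik's Yang--Baxter equations, in all affine types including the exceptional ones. They interpolate the scattering matrices, as do those of Baxter and Sklyanin in types A and C, but require no auxiliary space, trace or dual reflection equation. As a result, every affine Dynkin diagram carries a nearest-neighbour Hamiltonian with commuting local charges. Its couplings are the dual Kac labels and the orders of the charges are the exponents. Conversely, we show that on diagrams of indefinite type the Yang--Baxter equations do not produce such charges and that, apart from small ranks, no other couplings do.
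\end{abstract}

\maketitle

\section{Introduction}

The Yang--Baxter equation gives rise to integrable spin chains of two shapes, the ring and the segment. Their nearest-neighbour interactions are indexed by the nodes of the affine Dynkin diagrams of types A and C. Cherednik \cite{Ch1,Ch2} formulated Yang--Baxter equations and quantum Knizhnik--Zamolodchikov (qKZ) equations for every affine root system. One may therefore ask whether the other diagrams also carry integrable lattice models, with commuting transfer matrices and local conserved charges. This paper shows that they do.

\subsection{Scattering matrices}

An R-matrix datum attaches an operator $R_i(x)$ to each node $i$ of a Dynkin diagram, subject to one Yang--Baxter equation for each pair of nodes. We always assume unitarity and regularity:
\begin{equation}\label{eq:unitary}
R_i(x)R_i(-x)=1,\qquad R_i(x)=1+xh_i+O(x^2).
\end{equation}
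For an affine diagram, each translation $t_\lambda$ in the affine Weyl group determines a product $A_\lambda(u)$ of R-matrices. It depends on a vector $u$ of inhomogeneities in the Cartan subalgebra. These products are the qKZ transport matrices with trivial shift, and they generalize Yang's scattering matrices \cite{Yang}. They commute with each other, but they are nonlocal, and at the homogeneous point $u=0$ they all equal the identity.

\subsection{Transfer matrices}

Local Hamiltonians are normally obtained from the transfer matrices of Baxter \cite{Ba} and Sklyanin \cite{Sk}, by taking logarithmic derivatives in an additional spectral parameter \cite{Lue}. Gaudin \cite[Ch.~10]{Ga} observed that Baxter's transfer matrix interpolates the scattering matrices of type A. Vlaar \cite[Thm.~3.13]{V} proved the corresponding statement for Sklyanin's transfer matrix in type C and pointed out its variants in types B and D. He also reduced the hypotheses for commutativity to the Yang--Baxter and reflection equations and the invertibility of a partial transpose of $R$ \cite[Thm.~2.4]{V}. Related constructions with Markov traces are given in \cite{IK,IKT}.

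All of these add an auxiliary strand to the chain and then take a trace over it. That step uses the tower of Weyl groups of a classical type, and it has no counterpart for $E_6,E_7,E_8,F_4$ and $G_2$.

\subsection{From scattering matrices to local charges}

We reverse the argument of Gaudin and Vlaar and \emph{define} transfer matrices by interpolation. The interpolants turn out to have no poles where inhomogeneities collide (Thm.~\ref{thm:transfer}). Our main result, Thm.~\ref{thm:main}, computes their logarithms. It shows that for every R-matrix datum on an affine diagram with nodes $0,\ldots,n$, the Hamiltonian
\begin{equation}\label{eq:H}
H=\sum_{i=0}^n a_i^\vee h_i
\end{equation}
is the first of $n$ commuting local charges. Here the $a_i^\vee$ are the dual Kac labels. The charges are sums of nested commutators, and their orders are the exponents of the root system. For instance, on the three-legged diagram of affine $E_8$ the operator
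\[
h_0+2h_8+3h_7+4h_6+5h_5+6h_4+4h_3+2h_1+3h_2
\]
has charges of orders $7,11,13,17,19,23,29$. For open chains the theorem gives local charges with no condition on partial transposes (Cor.~\ref{cor:open}).

Thm.~\ref{thm:sharp} shows that these charges are in general algebraically independent, and gives two converses. For indefinite diagrams the corresponding statement fails for every choice of nonzero couplings. For affine diagrams with $n\ge4$ other than $D_4$, it holds only for multiples of the couplings in \eqref{eq:H}.

\subsection{Related work}

The vanishing property behind our construction (Lemma~\ref{lem:key}) is the condition that describes the equivariant homology of the affine Grassmannian, in the work of Peterson (see \cite{Lam}) and of Bezrukavnikov, Finkelberg and Mirkovi\'c \cite{BFM}. Scattering matrices thus behave like shift operators in quantum cohomology \cite{GMP}. For particular vertex models of type A, transfer matrices were related to Peterson's construction in \cite{GK}. Gruber \cite{Gr} recently introduced a deformation of this homology ring inside the affine Hecke algebra. We expect it to be the algebra generated by our charges for the Hecke R-matrix, and we claim no priority for that example. For general R-matrix data of exceptional type we know of no earlier construction of transfer matrices or local charges.

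\subsection{Outline}

Section~\ref{sec:scattering} collects the properties of scattering matrices that we need. Section~\ref{sec:transfer} contains the main theorem and examples. Section~\ref{sec:open} returns to reflecting systems and compares our charges with Sklyanin's. The converses are proved in Section~\ref{sec:sharp}, and Section~\ref{sec:outlook} lists open questions. Two computations are placed in appendices.

\subsection{Some notational conventions}

Let $\f g$ be a complex simple Lie algebra of rank $n\geq2$, with Cartan subalgebra $\f h$, Weyl group $W$, simple roots $\alpha_1,\ldots,\alpha_n$, highest root $\theta$ and coroot lattice $\Lambda\subset\f h$. Put $\alpha_0=-\theta$ and $\alpha_0^\vee=-\theta^\vee$. The affine Cartan matrix is $a_{ij}=\alpha_j(\alpha_i^\vee)$, and the dual Kac labels are defined by
\begin{equation}\label{eq:null}
\sum_{i=0}^n a_i^\vee\alpha_i^\vee=0,\qquad a_0^\vee=1 .
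\end{equation}
The invariant form on $\f g$ is normalized by $(\theta^\vee,\theta^\vee)=2$. The affine Weyl group $\Wa=\Lambda\rtimes W$ has Coxeter generators $s_0=t_{\theta^\vee}s_\theta,s_1,\ldots,s_n$. It acts on $\f h$ by affine maps, and $\bar w\in W$ denotes the linear part of $w\in\Wa$.

Write $S=\C[\f h]$, let $\Delta\in S$ be the product of the positive roots, and let $\partial_\lambda$ be the derivative along $\lambda\in\f h$. The exponents are $1=m_1<m_2\le\cdots\le m_n$. We fix homogeneous generators $p_j$ of $S^W$ of degrees $m_j+1$, with $p_1(u)=\frac12(u,u)$. Their Jacobian determinant is a nonzero multiple of $\Delta$.

\section{R-matrix data and scattering matrices}\label{sec:scattering}

\subsection{R-matrix data}

Let $\ca A$ be a unital associative $\C$-algebra and $(a_{ij})$ a generalized Cartan matrix, for now arbitrary. Suppose that $i\ne j$ and that $s_is_j$ has finite order $m$. Put $(i_1,i_2,i_3,\ldots)=(i,j,i,\ldots)$ and
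\[
Y_{ij}=R_{i_m}(\beta_m)\cdots R_{i_2}(\beta_2)R_{i_1}(\beta_1),\qquad
\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k},
\]
where $\alpha_i,\alpha_j$ are regarded as independent variables. An \emph{R-matrix datum} is a family $R_i(x)\in\ca A[[x]]$ satisfying \eqref{eq:unitary} and the Yang--Baxter equations $Y_{ij}=Y_{ji}$. For $m=2$ these say that $R_i(x)$ commutes with $R_j(x')$. For $m=3$ they read
\[
R_i(x')R_j(x+x')R_i(x)=R_j(x)R_i(x+x')R_j(x'),
\]
and for $m=4$ they are reflection equations. We write
\[
\log R_i(x)=\sum_{r\ge1}x^rh_i^{(r)},\qquad h_i^{(1)}=h_i,
\]
and give $h_i^{(r)}$ \emph{order} $r$. The order of a nested commutator is the sum of the orders of its entries.

Until Section~\ref{sec:sharp} the Cartan matrix is the affine matrix of $\f g$. Twisted affine matrices with at least three nodes give the same data, up to rescaling the arguments of the $R_i$.

\subsection{Scattering matrices}

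Let $\ca O=\ca A[[u]]$ be the algebra of formal power series on $\f h$. By the Coxeter presentation of $\Wa$, an R-matrix datum determines unique invertible elements $C_w\in\ca O$ with $C_{s_i}(u)=R_i(\alpha_i(u))$ and
\begin{equation}\label{eq:cocycle}
C_{ww'}(u)=C_w(\bar w'u)\,C_{w'}(u)\qquad(w,w'\in\Wa).
\end{equation}
This is Cherednik's cocycle with trivial shift.

If the $R_i$ are meromorphic matrix functions on $\C$, holomorphic at $0$, we may instead let $\ca O$ be the algebra of holomorphic matrix functions on
\[
\{u\in\f h\mid \alpha(u)\text{ is not a pole of any }R_i,\text{ for any root }\alpha\}.
\]
Taylor expansion at $0$ embeds this algebra in the formal one, and logarithms are always taken at $0$. In both settings, an element of $\ca O$ vanishing on the hyperplane $\alpha=0$ is divisible by $\alpha$. An element divisible by $\alpha^k$ for every positive root $\alpha$ is divisible by $\Delta^k$.

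The \emph{scattering matrices} are $A_\lambda=C_{t_\lambda}$ for $\lambda\in\Lambda$. From \eqref{eq:cocycle} and $wt_\lambda=t_{\bar w\lambda}w$ we obtain
\begin{gather}
A_\lambda(u)A_\mu(u)=A_{\lambda+\mu}(u),\qquad A_\lambda(0)=1,\label{eq:group}\\
C_w(u)A_\lambda(u)C_w(u)^{-1}=A_{\bar w\lambda}(\bar wu).\label{eq:covariance}
\end{gather}

\begin{lem}\label{lem:key}
For every root $\alpha$, we have $A_{\alpha^\vee}(u)=1$ on the hyperplane $\alpha(u)=0$.
\end{lem}

\begin{proof}
Let $r\in\Wa$ be the reflection in an affine hyperplane $\alpha=k$, $k\in\Z$. Write $r=w^{-1}s_iw$. On $\alpha(u)=0$ the vector $\bar wu$ is fixed by $\bar s_i$, so $\alpha_i(\bar wu)=0$ and $C_{s_i}(\bar wu)=1$. Hence on this hyperplane
\[
C_r(u)=C_{w^{-1}}(\bar wu)\,C_{s_i}(\bar wu)\,C_w(u)=C_{w^{-1}w}(u)=1 .
\]
The translation $t_{\alpha^\vee}$ is the product of the reflections in $\alpha=1$ and $\alpha=0$, so the claim follows from \eqref{eq:cocycle}.
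\end{proof}

We will twice need an additive version of \eqref{eq:cocycle}.

\begin{lem}\label{lem:additive}
Let $p\in S^W$ and $b\in\ca A$. Suppose that elements $\gamma_w\in\ca O$ satisfy
\[
\gamma_{ww'}(u)=\gamma_w(\bar w'u)+\gamma_{w'}(u),\qquad
\gamma_{s_0}=(\partial_{\theta^\vee}p)\,b,\qquad\gamma_{s_1}=\cdots=\gamma_{s_n}=0 .
\]
Then $\gamma_{t_\lambda}=-(\partial_\lambda p)\,b$ for all $\lambda\in\Lambda$.
\end{lem}

\begin{proof}
We have $(ww')^{-1}(0)=\bar w'^{-1}w^{-1}(0)+w'^{-1}(0)$ and $s_0(0)=\theta^\vee$. Since $p$ is invariant, the family $(\partial_{w^{-1}(0)}p)\,b$ satisfies the same conditions. These conditions determine $\gamma_w$.
\end{proof}

\section{Transfer matrices and local charges}\label{sec:transfer}

Throughout this section we fix an R-matrix datum.

\subsection{Commuting transfer matrices}

In types A and C, the scattering matrices are recovered by letting the spectral parameter run through the inhomogeneities and, in type C, their reflections. In general we let the spectral parameter $y$ be a point of $\f h$, and interpolate along the orbit $Wu$. Fix a homogeneous basis $b_1,\ldots,b_{|W|}$ of the free $S^W$-module $S$.

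\begin{thm}\label{thm:transfer}
For each $\lambda\in\Lambda$ there is a unique \emph{transfer matrix}
\[
\ca T_\lambda(y;u)=\sum_kb_k(y)X_{\lambda,k}(u),\qquad X_{\lambda,k}\in\ca O,
\]
such that
\begin{equation}\label{eq:interpolation}
\ca T_\lambda(v^{-1}u;u)=A_{v\lambda}(u)\qquad\text{for all }v\in W.
\end{equation}
For all $\lambda,\mu\in\Lambda$, $y,y'\in\f h$ and $w\in\Wa$ we have
\begin{gather}
[\ca T_\lambda(y;u),\ca T_\mu(y';u)]=0,\label{eq:Tcommute}\\
C_w(u)\ca T_\lambda(y;u)C_w(u)^{-1}=\ca T_\lambda(y;\bar wu).\label{eq:Tcovariance}
\end{gather}
\end{thm}

\begin{proof}
The conditions \eqref{eq:interpolation} form a linear system with matrix $B=(b_k(v^{-1}u))_{v,k}$. We have $\det B\ne0$, because the $b_k$ are a basis of the Galois extension $\C(\f h)/\C(\f h)^W$.

On the hyperplane $\alpha=0$ the rows of $B$ indexed by $v$ and $s_\alpha v$ coincide. Subtracting rows in these $|W|/2$ pairs shows that $\alpha^{|W|/2}$ divides $\det B$. The degrees of the $b_k$ have generating function $\prod_j(1+q+\cdots+q^{m_j})$, so their sum is $\frac{|W|}2\deg\Delta$. Therefore $\det B$ is a nonzero multiple of $\Delta^{|W|/2}$.

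Since $s_\alpha v\lambda-v\lambda\in\Z\alpha^\vee$, Lemma~\ref{lem:key} and \eqref{eq:group} give $A_{s_\alpha v\lambda}=A_{v\lambda}$ on $\alpha=0$. The same row operations thus apply when a column of $B$ is replaced by $(A_{v\lambda})_v$. So every numerator in Cramer's rule is divisible by $\Delta^{|W|/2}$, and the system has a unique solution in $\ca O$.

Each $\Delta^{|W|/2}X_{\lambda,k}$ is an $S$-linear combination of scattering matrices, which gives \eqref{eq:Tcommute}. By \eqref{eq:covariance}, both sides of \eqref{eq:Tcovariance} equal $A_{\bar wv\lambda}(\bar wu)$ at $y=v^{-1}u$. As $\det B\neq0$, they are equal.
\end{proof}

\subsection{The main theorem}

We can now set $u=0$ in the transfer matrix and expand its logarithm in $y$.

\begin{thm}\label{thm:main}
There are unique series $Q_1(u),\ldots,Q_n(u)\in\ca A[[u]]$ such that
\begin{equation}\label{eq:log}
\log A_\lambda(u)=\sum_{j=1}^nQ_j(u)\,\partial_\lambda p_j(u)\qquad\text{for all }\lambda\in\Lambda .
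\end{equation}
They commute with each other. Their constant terms $Q_j=Q_j(0)$ have the following properties.
\begin{enumerate}
\item $Q_1=H=\sum_{i=0}^na_i^\vee h_i$.
\item $Q_j$ is a linear combination of nested commutators of order $m_j$ in the $h_i^{(r)}$, with coefficients independent of the datum. Each commutator involves a connected set of at most $m_j$ nodes.
\item In $\ca A\otimes S/(p_1,\ldots,p_n)$, with $y$ the variable of $S$, we have
\[
\ca T_\lambda(y;0)=\exp\Bigl(\sum_{j=1}^nQ_j\,\partial_\lambda p_j(y)\Bigr).
\]
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:group}, the map $\lambda\mapsto\log A_\lambda$ is additive and its values commute. Extend it linearly to $\f h$ and regard it as a one-form $L$ with coefficients in $\ca A[[u]]$. Then \eqref{eq:log} reads $L=\sum_jQ_j(u)\,dp_j$. Following Solomon's argument for invariant forms \cite{So}, we solve it by Cramer's rule:
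\[
Q_j(u)\,dp_1\wedge\cdots\wedge dp_n=dp_1\wedge\cdots\wedge dp_{j-1}\wedge L\wedge dp_{j+1}\wedge\cdots\wedge dp_n .
\]
On the hyperplane $\alpha=0$, every $dp_k$ annihilates the vector $\alpha^\vee$ by invariance, and so does $L$ by Lemma~\ref{lem:key}. The right-hand side therefore vanishes on each root hyperplane and is divisible by $\Delta$. This proves existence and uniqueness. The $Q_j(u)$ commute because each $\Delta Q_j(u)$ is an $S$-linear combination of the $\log A_\lambda$.

(1) Let $\ell_w(u)$ be the linear term of $C_w(u)$. Let $\omega_1,\ldots,\omega_n$ be the fundamental weights and put
\[
g(u)=\sum_{i=1}^n\omega_i(u)h_i,\qquad\gamma_w(u)=g(u)-g(\bar wu)-\ell_w(u).
\]
By \eqref{eq:cocycle} we have $\gamma_{ww'}(u)=\gamma_w(\bar w'u)+\gamma_{w'}(u)$. Moreover $\gamma_{s_i}=\alpha_i\cdot(g(\alpha_i^\vee)-h_i)$. This vanishes for $i\ge1$. For $i=0$ it equals $\theta\cdot H=(\partial_{\theta^\vee}p_1)H$, by \eqref{eq:null}. Lemma~\ref{lem:additive} now gives $\ell_{t_\lambda}=(\partial_\lambda p_1)H$. Since $m_j\ge2$ for $j\ge2$, comparing linear terms in \eqref{eq:log} yields $Q_1=H$.

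(2) Consider the one-forms whose coefficients are homogeneous polynomials of degree $m_j$. Among them, the forms $f\,dp_k$ with $f$ a monomial are linearly independent. Choose a linear functional which is $1$ on $dp_j$ and $0$ on the other forms $f\,dp_k$. By \eqref{eq:log}, applying it to the part of $L$ of degree $m_j$ gives $Q_j$.

Now write the translations by the simple coroots as words in the $s_i$. The corresponding $A_\lambda$ are products of factors $R_i(\beta(u))$ with $\beta$ a root. By the Baker--Campbell--Hausdorff formula, the Taylor coefficients of degree $m_j$ of $\log A_\lambda$ are Lie polynomials of order $m_j$ in the $h_i^{(r)}$, and these polynomials depend only on the chosen words. Elements attached to distinct non-adjacent nodes commute. So a nested commutator vanishes unless the set of nodes occurring in it is connected.

(3) The algebra $\ca A[[u]]\otimes_{S^W}S$ is free over $\ca A[[u]]$ with basis $b_k(y)$, and it is complete with respect to the total degree in $u$ and $y$. It therefore contains $\exp(\sum_jQ_j(u)\partial_\lambda p_j(y))$. Since $(\partial_\lambda p_j)(v^{-1}u)=\partial_{v\lambda}p_j(u)$, this element satisfies \eqref{eq:interpolation}, and so it equals $\ca T_\lambda(y;u)$. Now set $u=0$.
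\end{proof}

The couplings and orders are listed below. For type E we give the label of the branch node, followed by the three legs.

\begin{center}
\begin{tabular}{|c|l|l|}
\hline
Type & Couplings $a_i^\vee$ & Orders of the charges\\ \hline
$A_n$ & $1,\ldots,1$ (ring) & $1,2,\ldots,n$\\
$B_n$ & $1,1,2,\ldots,2,1$ & $1,3,\ldots,2n-1$\\
$C_n$ & $1,\ldots,1$ (segment) & $1,3,\ldots,2n-1$\\
$D_n$ & $1,1,2,\ldots,2,1,1$ & $1,3,\ldots,2n-3$ and $n-1$\\
$E_6$ & $3$; $(2,1),(2,1),(2,1)$ & $1,4,5,7,8,11$\\
$E_7$ & $4$; $(3,2,1),(3,2,1),(2)$ & $1,5,7,9,11,13,17$\\
$E_8$ & $6$; $(5,4,3,2,1),(4,2),(3)$ & $1,7,11,13,17,19,23,29$\\
$F_4$ & $1,2,3,2,1$ & $1,5,7,11$\\
$G_2$ & $1,2,1$ & $1,5$\\ \hline
\end{tabular}
\end{center}

\smallskip
Explicit charges of order three in type $D_4$ are checked by hand in Appendix~\ref{app:D4}.

\begin{remark}
Except in part (2), we used only \eqref{eq:cocycle} and the fact that $C_{s_i}=1$ on $\alpha_i=0$. The other statements therefore also hold for R-matrices that are not of difference form, with $h_i$ defined by $C_{s_i}=1+\alpha_ih_i+\cdots$.
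\end{remark}

\subsection{Discrete time evolution}

Every affine diagram other than an odd cycle is bipartite. In that case $H$ has a time discretization which preserves the transfer matrices. In type A it is the light-cone evolution of \cite{DdV}.

\begin{prop}
Let $I_+\sqcup I_-$ be a bipartition of the affine diagram, and put
\[
U(\tau)=\prod_{i\in I_-}R_i(\tau a_i^\vee)\prod_{i\in I_+}R_i(\tau a_i^\vee)=1+\tau H+O(\tau^2),\qquad
u_\tau=\frac\tau2\sum_{i\in I_+}a_i^\vee\alpha_i^\vee .
\]
Then $U(\tau)$ commutes with all $\ca T_\lambda(y;u_\tau)$.
\end{prop}

\begin{proof}
Let $w_\pm=\prod_{i\in I_\pm}s_i$. By \eqref{eq:null}, $-u_\tau=\frac\tau2\sum_{i\in I_-}a_i^\vee\alpha_i^\vee$. Hence $\alpha_i(\pm u_\tau)=\tau a_i^\vee$ for $i\in I_\pm$, and $\bar w_\pm u_\tau=-u_\tau$. It follows that $U(\tau)=C_{w_-w_+}(u_\tau)$ and that $\bar w_-\bar w_+$ fixes $u_\tau$. Now apply \eqref{eq:Tcovariance}.
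\end{proof}

\subsection{Examples}

The following R-matrices are known. Thm.~\ref{thm:main} supplies charges for the associated Hamiltonians.

\subsubsection{Hecke algebras and Potts junctions}
Let $T_0,\ldots,T_n$ satisfy the affine braid relations and $(T_i-t)(T_i+t^{-1})=0$, with $t^2\neq1$. Then $R_i(x)=(e^xT_i-T_i^{-1})/(e^xt-t^{-1})$ is an R-matrix datum \cite{Ch1}. Up to additive and multiplicative constants, $H=\sum_ia_i^\vee T_i$.

In types D and E, take operators $Z_i$ with $Z_i^r=1$ which commute for non-adjacent nodes, and commute up to a primitive $r$-th root of unity for adjacent nodes. For $r\ge2$, $r\neq4$, the elements $T_i=t-r^{-1/2}\sum_{k=0}^{r-1}Z_i^k$ with $t+t^{-1}=\sqrt r$ satisfy the relations above. In type E the Hamiltonian $\sum_ia_i^\vee\sum_kZ_i^k$ describes a junction of three short $r$-state Potts chains.

\subsubsection{Harmonic Hamiltonians}
Let $V$ be any finite-dimensional $\f g$-module. For $0\le i\le n$, let $J_i$ be the operator on the zero weight space of $V$ which measures the spin of the subalgebra $\f{sl}_2$ attached to $\alpha_i$. Its eigenvalues are nonnegative integers. The operators
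\[
R_i(x)=\prod_{k=1}^{J_i}\frac{k+x}{k-x}
\]
generate the dynamical Weyl group of \cite{TV,EV}. Its braid relations, applied to the rank two subalgebras of $\f g$ with simple roots $\alpha_i,\alpha_j$, are the Yang--Baxter equations. Thus
\[
H=2\sum_{i=0}^na_i^\vee\Bigl(1+\frac12+\cdots+\frac1{J_i}\Bigr)
\]
has the commuting charges of Thm.~\ref{thm:main}, for every $\f g$ and every $V$.

\section{Reflecting systems revisited}\label{sec:open}

We now specialize to type $C_N$ with $N\ge2$, in the notation of \cite{V}. Let $V$ be a finite-dimensional vector space and $P$ the flip of $V\otimes V$. Let $R(z)\in\End(V\otimes V)$ and $K^\pm(z)\in\End(V)$ be meromorphic solutions of the Yang--Baxter equation and of the left and right reflection equations
\begin{align*}
\check R(z/z')K_1^+(z)\check R(zz')K_1^+(z')&=K_1^+(z')\check R(zz')K_1^+(z)\check R(z/z'),\\
\check R(z/z')K_2^-(z)\check R(zz')K_2^-(z')&=K_2^-(z')\check R(zz')K_2^-(z)\check R(z/z'),
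\end{align*}
where $\check R=PR$. Assume that $\check R(1)$ and $K^\pm(1)$ are identity operators and that $K^\pm(z)K^\pm(z^{-1})$ is scalar. The Yang--Baxter equation then implies that $\check R(z)\check R(z^{-1})$ is scalar too. We divide by the square roots of these scalars near $z=1$, which does not change first derivatives at $z=1$. Then
\[
R_0(x)=K_1^+(e^{x/2}),\qquad R_i(x)=\check R_{i\,i+1}(e^x)\quad(0<i<N),\qquad R_N(x)=K_N^-(e^{x/2})
\]
is an R-matrix datum in $\End(V^{\otimes N})$.

Here $\alpha_0=-2u_1$, $\alpha_i=u_i-u_{i+1}$, $\alpha_N=2u_N$ and $\Lambda=\bigoplus_i\Z\epsilon_i$. We take $p_j=\frac1j\sum_iu_i^{2j}$. The factorization $t_{\epsilon_i}=s_{i-1}\cdots s_1s_0s_1\cdots s_{N-1}s_Ns_{N-1}\cdots s_i$ shows that $A_{\epsilon_i}(u)$ is, up to a scalar, the boundary qKZ transport matrix of \cite{V} with shift $1$ and inhomogeneities $z_k=e^{u_k}$. Thm.~\ref{thm:main} gives the following.

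\begin{cor}\label{cor:open}
The open chain Hamiltonian
\[
H=\frac{d}{dz}\Bigl(\tfrac12K_1^+(z)+\sum_{i=1}^{N-1}\check R_{i\,i+1}(z)+\tfrac12K_N^-(z)\Bigr)\Big|_{z=1}
\]
is the first of $N$ commuting charges $Q_j$. Each $Q_j$ is a sum of terms acting on at most $2j$ consecutive sites.
\end{cor}

No condition on the partial transpose $R^{t_1}$ is needed. The corollary thus applies directly to the totally asymmetric exclusion process, for which $R^{t_1}$ is singular and Sklyanin's construction needs separate treatment \cite{CRV}.

Suppose now that $R^{t_1}$ is generically invertible. Then there is a unique meromorphic $K'$ with $K_1^+(z)=\Tr_0K_0'(z)P_{01}R_{01}(z^2)$ \cite[Lemma 3.11]{V}, and Sklyanin's transfer matrix is
\[
\ca T^{\mathrm{Sk}}(z;u)=\Tr_0K_0'(z)R_{01}(\tfrac1{zz_1})^{-1}\cdots R_{0N}(\tfrac1{zz_N})^{-1}K_0^-(z)R_{0N}(\tfrac z{z_N})\cdots R_{01}(\tfrac z{z_1}).
\]

\begin{prop}\label{prop:Sklyanin}
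If $K'$ is holomorphic at $1$, then modulo scalar operators
\[
\log\ca T^{\mathrm{Sk}}(e^x;0)\equiv2\sum_{j=1}^NQ_jx^{2j-1}+O(x^{2N}).
\]
\end{prop}

\begin{proof}
The equation for $K'$ at $z=1$ gives $\Tr K'(1)=1$. So $\ca T^{\mathrm{Sk}}(e^x;u)$ is holomorphic near $(x,u)=(0,0)$ and equals $\Id$ at that point. By \cite[Thm.~3.13]{V}, $\ca T^{\mathrm{Sk}}(z_i^{\pm1};u)$ is proportional to $A_{\epsilon_i}(u)^{\pm1}$. By \eqref{eq:log}, the traceless part of
\[
\log\ca T^{\mathrm{Sk}}(e^x;u)-2\sum_jQ_j(u)x^{2j-1}
\]
vanishes at $x=\pm u_i$ for all $i$. It is therefore divisible by $\prod_i(x^2-u_i^2)$. Now set $u=0$.
\end{proof}

\section{The role of the affine diagram and its labels}\label{sec:sharp}

Let $(a_{ij})$ now be any indecomposable symmetrizable generalized Cartan matrix, and write $a_{ij}=\nu_i(\alpha_i,\alpha_j)$ with $\nu_i=2/(\alpha_i,\alpha_i)>0$. We ask for which diagrams and which couplings $c_i\in\C^\times$ the Yang--Baxter equations force $H_c=\sum_ic_ih_i$ to have local charges.

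\subsection{Two R-matrix data for an arbitrary diagram}

Let $\f n=\bigoplus_{m\ge1}\f n_m$ be the positive part of the Kac--Moody algebra, graded by $\deg e_i=1$. Let $\hat U(\f n)$ be the completion of its enveloping algebra. Any rescaling of the generators $e_i$ by nonzero constants is an automorphism.

\begin{lem}\label{lem:Verma}
Both $R_i(x)=(1+e_i)^{\nu_ix}$ and $R_i(x)=\exp(\nu_ixe_i)$ are R-matrix data in $\hat U(\f n)$.
\end{lem}

\begin{proof}
Only the Yang--Baxter equations need proof. We use the Verma identities \cite[Prop.~39.3.7]{Lu} in their classical form. Suppose that $\xi_i,\xi_j$ satisfy the Serre relations of a finite root system of rank two and that $\lambda$ is a dominant integral weight. With the notation of Section~\ref{sec:scattering}, the product
\[
\xi_{i_m}^{\lambda(\beta_m^\vee)}\cdots\xi_{i_1}^{\lambda(\beta_1^\vee)}
\]
is then unchanged when $i$ and $j$ are exchanged.

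The elements $\xi_k=1+e_k$ satisfy the Serre relations. So $Y_{ij}=Y_{ji}$ holds for the first family whenever $\nu_i\alpha_i$ and $\nu_j\alpha_j$ take nonnegative integer values. In each degree of $\hat U(\f n)$ both sides are polynomials in $\alpha_i,\alpha_j$, so the equation holds identically. In every term, the degree in $\alpha_i,\alpha_j$ is at most the degree in $e_i,e_j$. Keeping the terms where the two degrees agree gives the equation for the second family.
\end{proof}

Complex powers in the Verma identities go back to \cite{MFF}, and exponential solutions were studied in \cite{FK}.

\subsection{Universal charges}

A \emph{universal charge} of $H_c$ is a Lie polynomial $X$ in the symbols $h_i^{(r)}$, homogeneous of order $m\geq2$, such that $[H_c,X]=0$ for every R-matrix datum. The \emph{leading part} of a Lie polynomial of order $m$ is its value on the datum $\exp(\nu_ixe_i)$, which lies in $\f n_m$. We call a universal charge \emph{essential} if its leading part is nonzero.

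\begin{thm}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item For the affine matrix of $\f g$, the leading parts of $Q_1,\ldots,Q_n$ are linearly independent. In particular, $H$ has essential universal charges of orders $m_2,\ldots,m_n$. For both data of Lemma~\ref{lem:Verma}, the $Q_j$ are algebraically independent.
\item If $(a_{ij})$ is of indefinite type, then $H_c$ has no essential universal charge, for any choice of $c_i\in\C^\times$.
\item Let $(a_{ij})$ be the affine matrix of $\f g$, where $n\ge4$ and $\f g$ is not of type $D_4$. Then $H_c$ has an essential universal charge of order $m_n$ if and only if $(c_i)$ is proportional to $(a_i^\vee)$.
\end{enumerate}
\end{thm}

Part (1) is proved in Appendix~\ref{app:independence}. The proof of (2) uses the positivity behind the principal $\f{so}(1,2)$ subalgebra of \cite{NO}. The proof of (3) is a resonance argument in the spirit of \cite{ZS}, and the operator $G$ in it is the mass matrix of affine Toda theory \cite{Fr}.

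\begin{proof}[Proof of Thm.~\ref{thm:sharp}(2)]
The leading part $X\in\f n_m$ of a universal charge commutes with $E=\sum_ic_i\nu_ie_i$. Since the type is indefinite, there are $x_i>0$ such that $\xi=\sum_ix_i^2\alpha_i^\vee$ satisfies $\alpha_j(\xi)<0$ for all $j$ \cite[Thm.~4.3]{Kac}. After rescaling the generators we may assume $E=\sum_ix_ie_i$. Put $F=\sum_ix_if_i$, so that $[E,F]=\xi$.

The contravariant Hermitian form is positive definite on $\f n$ \cite[Thm.~11.7]{Kac}. Root spaces are orthogonal for it, and $\ad f_i$ is adjoint to $\ad e_i$. As $m\geq2$ we have $[F,X]\in\f n$, and
\[
0=\|[E,X]\|^2=\langle X,[F,[E,X]]\rangle=\|[F,X]\|^2-\langle X,[\xi,X]\rangle .
\]
All eigenvalues of $\ad\xi$ on $\f n$ are negative, so $X=0$.
\end{proof}

For the rest of the paper we use the loop realization of the affine algebra \cite[\S7.4]{Kac}. In it $\f n$ is the sum of $z\f g[z]$ and the positive root spaces of $\f g$, with $e_0=ze_{-\theta}$, $f_0=z^{-1}e_\theta$ and $[e_\theta,e_{-\theta}]=\theta^\vee$.

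\begin{proof}[Proof of Thm.~\ref{thm:sharp}(3)]
Sufficiency follows from (1). For necessity, let $X$ be an essential universal charge of order $m=m_n$, and evaluate on the datum $(1+e_i)^{\nu_ix}$. Then $h_i=\nu_i\log(1+e_i)$ and $h_i^{(r)}=0$ for $r>1$. Put $x_i=(a_i^\vee)^{1/2}$ and apply the automorphism $e_i\mapsto x_ie_i/(c_i\nu_i)$. Expanding by degree, we get
\[
H_c=E-\tfrac12D+\cdots,\qquad X=X_0+X_1+\cdots,
\]
where $0\ne X_0\in\f n_m$ and
\[
E=\sum_ix_ie_i,\qquad D=\sum_id_ie_i^2,\qquad\nu_id_i=a_i^\vee/c_i .
\]
The term $X_1$ is a combination of nested commutators in which one entry $e_i$ has been replaced by $e_i^2$. So $X_1$ and $D$ both lie in the span of the elements $ab+ba$ with $a,b\in\f n$. As a module for the adjoint action, we identify this span with the symmetric tensors in $\f n\otimes\f n$; then $D=\sum_id_ie_i\otimes e_i$. The two lowest terms of $[H_c,X]=0$ are
\begin{equation}\label{eq:firstorder}
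[E,X_0]=0,\qquad E\cdot X_1=-\tfrac12X_0\cdot D .
\end{equation}

\emph{Step 1: a selection rule.} Evaluate at $z=1$, and keep the names $e_i,f_i,E,D$ for the images in $\f g$ and $\f g\otimes\f g$. Since $\theta$ has height $m$, evaluation maps $\f n_m$ isomorphically onto the span of $f_0,\ldots,f_n$. We have $[E,\sum_iy_if_i]=\sum_ix_iy_i\alpha_i^\vee$. By \eqref{eq:null} and \eqref{eq:firstorder}, we may therefore normalize $X$ so that $X_0$ maps to $F=\sum_ix_if_i$.

Choose a positive definite Hermitian form on $\f g$ for which $\ad f_i$ is adjoint to $\ad e_i$ for $0\le i\le n$. Since $[E,F]=0$, the operator $\ad E$ is normal. On its eigenspace $\f g^\mu$ with eigenvalue $\mu$, the operator $\ad F$ acts as $\bar\mu$.

For $\zeta\in\C^\times$ let $\pi_\zeta\colon\f n\to\f g$ be the homomorphism with $e_i\mapsto\zeta e_i$. Given nonzero eigenvalues $\mu$ and $\mu'$, apply $\pi_{1/\mu}\otimes\pi_{-1/\mu'}$ to the second equation in \eqref{eq:firstorder} and project onto $\f g^\mu\otimes\f g^{\mu'}$. There $E$ acts as $1-1=0$, so
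\[
\Bigl(\frac{\bar\mu}{\mu^m}+\frac{\bar\mu'}{(-\mu')^m}\Bigr)D_{\mu\mu'}=0,
\]
where $D_{\mu\mu'}$ is the corresponding component of $D$. As $m\ge2$, we conclude that $D_{\mu\mu'}=0$ unless $|\mu|=|\mu'|$.

\emph{Step 2: solving the constraint.} The operator $G=\ad E\,\ad F$ acts on $\f g^\mu$ as $|\mu|^2$. By Step 1, the antisymmetric tensor
\[
\Omega=(G\otimes1-1\otimes G)D
\]
is annihilated by $G\otimes G$. Now $Ge_i=\sum_jx_ix_ja_{ij}e_j$. So $G$ preserves the span of $e_0,\ldots,e_n$. Its kernel there is $\C E$, because the affine Cartan matrix has corank one. Hence $\Omega=E\otimes w-w\otimes E$ for some $w=\sum_ix_iw_ie_i$. Comparing coefficients of $e_j\otimes e_i$ gives
\[
(\alpha_i,\alpha_j)(\nu_id_i-\nu_jd_j)=w_i-w_j .
\]
In particular $w_i=w_j$ whenever $i$ and $j$ are not adjacent. Under our hypotheses the diagram is either a cycle with at least five nodes or a tree which is not a star. Its complement graph is therefore connected, and all the $w_i$ are equal. It follows that $\nu_id_i=\nu_jd_j$ for adjacent nodes, so $a_i^\vee/c_i$ is independent of $i$.
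\end{proof}

\section{Outlook}\label{sec:outlook}

We close with questions that are not answered here.

\begin{enumerate}
\item Thm.~\ref{thm:sharp} concerns essential charges common to all R-matrix data. It does not exclude further charges for special data, and part (3) uses the charge of highest order. Does any single universal charge already force the diagram to be affine and the couplings to be the dual Kac labels?
\item We have constructed commuting operators but have not diagonalized them. A Bethe ansatz for the harmonic Hamiltonians of exceptional type would be of particular interest.
\item By Prop.~\ref{prop:Sklyanin}, our charges account for Sklyanin's transfer matrix modulo $x^{2N}$. We do not know whether its higher Taylor coefficients have analogues in exceptional types.
\end{enumerate}

\appendix

\section{Proof of Theorem \ref{thm:sharp}(1)}\label{app:independence}

After rescaling the generators we may work with the datum $R_i(x)=\exp(-xe_i)$. Then $\log A_\lambda(u)$ and $Q_j(u)$ lie in $\f n[[u]]$. We will find linear functionals dual to the $Q_j$.

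Put $f=f_1+\cdots+f_n$ and $\ca L(u)=u+f+z^{-1}e_\theta\in\f g[z^{\pm1}]$. For $0\le i\le n$ we have $[e_i,\ca L(u)]=\alpha_i^\vee-\alpha_i(u)e_i$, and hence
\[
\exp(-x\ad e_i)\ca L(u)=\ca L(u)-x\alpha_i^\vee+x(\alpha_i(u)-x)e_i .
\]
For $x=\alpha_i(u)$ this is $\ca L(\bar s_iu)$, a familiar realization of the Weyl group (cf.~\cite{NY}). Thus $C_w(u)$ conjugates $\ca L(u)$ into $\ca L(\bar wu)$.

Extend $p_j$ to an invariant polynomial on $\f g$, and consider its gradient
\[
\eta_j(u)=\nabla p_j(\ca L(u))=\eta^{(0)}+z^{-1}\eta^{(1)}+\cdots .
\]
It commutes with $\ca L(u)$, and $C_w(u)$ conjugates it into $\eta_j(\bar wu)$.

Pass to the central extension $\f g[z^{\pm1}]\oplus\C\mathbf c$ defined by $\psi(a,b)=\operatorname{Res}_{z=0}(\frac{da}{dz},b)$. It contains $\f n$, and the adjoint action now takes the form
\[
C_w(u)\cdot\eta_j(u)=\eta_j(\bar wu)+\gamma_w(u)\mathbf c,\qquad\gamma_w\in\C[[u]].
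\]
By \eqref{eq:cocycle}, $\gamma_{ww'}(u)=\gamma_w(\bar w'u)+\gamma_{w'}(u)$. For $i\ge1$ we have $\gamma_{s_i}=0$, because $e_i$ does not depend on $z$. The functional $\psi(e_0,\cdot)$ vanishes on the image of $\ad e_0$, so
\[
\gamma_{s_0}(u)=-\alpha_0(u)\,\psi(e_0,\eta_j(u))=\theta(u)\,(e_{-\theta},\eta^{(1)}).
\]
The coefficient of $z^{-1}$ in $[\ca L,\eta_j]=0$ is $[u+f,\eta^{(1)}]+[e_\theta,\eta^{(0)}]=0$. Pairing this with $e_{-\theta}$ and using $[e_{-\theta},u+f]=\theta(u)e_{-\theta}$, we obtain
\[
\gamma_{s_0}(u)=(\theta^\vee,\eta^{(0)})=(\theta^\vee,\nabla p_j(u+f))=\partial_{\theta^\vee}p_j(u).
\]
The last equality holds because $p_j(u+f)=p_j(u)$ for all $u\in\f h$. Lemma~\ref{lem:additive} gives $\gamma_{t_\lambda}=-\partial_\lambda p_j$.

Thus $(A_\lambda-1)\cdot\eta_j=-(\partial_\lambda p_j)\mathbf c$ and $(A_\lambda-1)^2\cdot\eta_j=0$. Expanding the logarithm gives $\psi(\log A_\lambda,\eta_j)=-\partial_\lambda p_j$. Substitute \eqref{eq:log} and use that the Jacobian of $p_1,\ldots,p_n$ is nonzero. We find
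\[
\psi(Q_k(u),\eta_j(u))=-\delta_{jk}.
\]
Setting $u=0$ shows that $Q_1,\ldots,Q_n\in\f n$ are linearly independent.

By the Poincar\'e--Birkhoff--Witt theorem, they are algebraically independent in $U(\f n)$. The charges of the datum $(1+e_i)^{\nu_ix}$ have the leading parts as their terms of lowest degree, so they are algebraically independent as well. \qed

\section{Explicit charges in type $D_4$}\label{app:D4}

Denote the central node of the affine diagram by $*$, and let $i,j,k$ run over the four outer nodes. Let $\varepsilon_{ij}=\varepsilon_{ji}$, for $i\ne j$, satisfy $\sum_{j\ne i}\varepsilon_{ij}=0$ for every $i$. These arrays form a two-dimensional space, and they satisfy $\varepsilon_{ij}+\varepsilon_{jk}+\varepsilon_{ik}=0$ for distinct $i,j,k$. We check directly that, for every R-matrix datum,
\[
X=\sum_{i<j}\varepsilon_{ij}[h_i,[h_j,h_*]]\qquad\text{commutes with}\qquad H=2h_*+\sum_ih_i .
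\]

The operators $\delta_i=\ad h_i$ commute. In $\sum_k\delta_kX$ the terms with three distinct indices cancel, leaving $\sum_{i\ne j}\varepsilon_{ij}\delta_j\delta_i^2h_*$. The cubic term of the Yang--Baxter equation is
\[
[h_i+h_*,[h_i,h_*]]=6\bigl(h_*^{(3)}-h_i^{(3)}\bigr).
\]
Applying $\delta_j$ with $j\ne i$ gives
\[
\delta_j\delta_i^2h_*=-[\delta_jh_*,\delta_ih_*]-[h_*,\delta_i\delta_jh_*]+6\,\delta_jh_*^{(3)} .
\]
Multiply by $\varepsilon_{ij}$ and sum over ordered pairs. The first term cancels by antisymmetry, and the third because the row sums of $\varepsilon$ vanish. Hence $[\sum_kh_k,X]=-2[h_*,X]$. The factor $2$ is the dual Kac label of the central node.

\end{document}
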